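\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lop}{\mathcal{L}}

\title{Simplest equations and the complete list of exact traveling wave solutions of hyperbolic reaction-diffusion equations with polynomial nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider hyperbolic reaction-diffusion equations with a polynomial nonlinearity of arbitrary degree $n\ge2$ and determine all traveling waves that can be built from finitely many simplest equations. Every algebraic differential equation of first order and every linear differential equation is admitted as a simplest equation, and no form of the solution is assumed. Apart from standing waves and waves with the characteristic speed, only two families exist. We obtain all bounded exact waves, all speeds at which they occur, and all invariant algebraic curves of the traveling wave equation. The results include the parabolic case. For nonlinearity of fourth order they leave exactly two kinds of kinks.
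\end{abstract}

\section{Introduction}

Nonlinear partial differential equations describe the motion of fronts in populations, chemical reactions and many other systems. Exact solutions show how the speed and shape of a front depend on the parameters, and they serve as benchmarks for numerical work. Most model equations are not integrable, so particular solutions are sought by an ansatz. The method of simplest equation \cite{kudr} and its modified version \cite{vit} express the wave through solutions of simpler ordinary differential equations, such as those of Bernoulli and Riccati. A successful calculation of this kind produces a solution. It does not tell us whether another simplest equation, or several of them together, would produce more.

We settle this question for the class
\begin{equation}\label{pde}
\tau\frac{\partial^2Q}{\partial t^2}+\frac{\partial Q}{\partial t}
=D\frac{\partial^2Q}{\partial x^2}+\F(Q),\qquad
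\F(Q)=\sum_{i=0}^n\alpha_iQ^i ,
\end{equation}
where $D>0$, $\tau\ge0$, $n\ge2$ and $\alpha_n\ne0$. Jordanov and Vitanov \cite{jv} used the Bernoulli equation to find a kink for $n=4$, $\alpha_0=0$, under two constraints on the coefficients. For $\tau=0$, explicit kinks are known for the Fisher equation \cite{az}, for $\F=Q-Q^n$ \cite{kal}, and for further polynomials \cite{rosu,dekh}.

Less is known about the completeness of such lists. Gasull and Giacomini \cite{gg} call a wave algebraic if $Q$ and its derivative satisfy a polynomial relation with constant coefficients. They proved that the Fisher equation has no algebraic waves besides those of \cite{az}. Algebraic waves correspond to invariant algebraic curves of a Li\'enard system, a subject studied by \.Zo\l\k{a}dek \cite{zol} and, by means of Puiseux series, by Demina \cite{dem18,demNS,dem23}. Cubic oscillators were treated in \cite{ds}, and the two-term nonlinearities $\alpha_1Q+\alpha_nQ^n$ in \cite{demDuf}. For a general polynomial, Theorem 4.4 of \cite{dem23} describes an invariant curve through two families of Puiseux series. It gives no bound on the number of series when both families occur. Moreover, invariant curves do not account for all exact solutions: the waves expressed through elliptic functions of an exponential lie on no such curve.

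Below we prove that, for every $n$, the exact waves of Eq.~(\ref{pde}) belong to two families. Both families are classical. The new result is that nothing else exists, for any polynomial $\F$ and any number of simplest equations. The method is described in Sect.~2. In Sect.~3 we obtain the classification, the bounded waves and their speeds, and then return to the case $n=4$. Sect.~4 contains concluding remarks.

\section{Simplest equations and the method of classification}

The ansatz $Q=Q(\xi)$, $\xi=x-vt$, reduces Eq.~(\ref{pde}) to
\[
\mu Q''+vQ'+\F(Q)=0,\qquad \mu=D-\tau v^2 .
\]
If $\mu=0$ this equation is of first order, and if $v=0$ it has the energy integral. In both cases all solutions are given by a quadrature. From now on $\mu v\neq0$, and we write the equation as
\begin{equation}\label{ode}
Q''+cQ'+f(Q)=0,\qquad c=\frac v\mu\ne0,\qquad f(u)=\frac{\F(u)}{\mu}=au^n+\dots
\end{equation}
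A prime denotes $d/d\xi$ and a subscript $u$ denotes $d/du$. We put
\begin{equation}\label{not}
M=\frac{n+1}{2}>1,\qquad \beta=\frac{c}{M+1},\qquad \rho^2=-\frac aM ,
\end{equation}
with a fixed choice of $\rho\in\C$. In this section and in Sect.~3.1, $c$ and the coefficients of $f$ may be complex.

A differential field is a field equipped with a derivation. All differential fields below contain $\C$, and the derivation vanishes on $\C$.

\begin{definition}
A function $Q(\xi)$ is \emph{exact} if, on some domain of the complex plane, there is a chain of differential fields of meromorphic functions
\[
\C=K_0\subset K_1\subset\dots\subset K_r,\qquad Q\in K_r,
\]
in which every step is of one of two kinds:
\begin{itemize}
\item[(i)] $K_i$ has transcendence degree at most one over $K_{i-1}$;
\item[(ii)] $K_i=K_{i-1}(\eta_1,\dots,\eta_m)$, where the column $\eta$ solves a linear system $\eta'=C\eta$ with a matrix $C$ over $K_{i-1}$.
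\end{itemize}
\end{definition}

A step (i) may adjoin an algebraic function, or a solution of any first-order algebraic differential equation whose coefficients are functions constructed earlier. This covers integrals, exponentials, the equations of Bernoulli, Riccati and Abel, and the equations for elliptic functions. A step (ii) covers Bessel functions, hypergeometric functions and the like. In both cases the argument of the new function may be any function constructed earlier. Thus every algebraic expression in solutions of finitely many such simplest equations is exact. The definition follows the notions of reducibility introduced by Nishioka and Umemura for the Painlev\'e equations \cite{nish,ume}.

The method has six steps. Step 1 is a standard argument from that theory. Puiseux series over a differential field, as in Step 2, were used by Nishioka and, for equations $z''=z'g(z)$, by Freitag, Jaoui, Marker and Nagloo \cite{fjmn}. For constant coefficients, the two families of series in Steps 4 and 5 and the condition that their sum be a polynomial appear in \cite[Theorems 4.4 and 4.5]{dem23}. The additional idea is to average over each family (Step 6). This allows us to solve the condition without knowing the number of series.

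\begin{enumerate}
\item \emph{Descent to one equation of first order.}
Let $Q$ be a non-constant exact solution of Eq.~(\ref{ode}). For a differential field $K$, let $\nu(K)$ be the transcendence degree of $K(Q,Q')$ over $K$. We claim that
\begin{equation}\label{nu}
\nu(K)=1
\end{equation}
for some differential field $K$, which need not consist of functions.

We have $\nu(K_0)\in\{1,2\}$ and $\nu(K_r)=0$. An extension of transcendence degree at most one lowers $\nu$ by at most one. Hence either some $K_i$ satisfies (\ref{nu}), or there is a step (ii) with $\nu(K_{i-1})=2$ and $\nu(K_i)=0$. In the second case adjoin to $K_r$ an $m\times m$ matrix $\Phi$ of independent indeterminates, and extend the derivation by $\Phi'=C\Phi$. Then $\nu(K_{i-1}(\Phi))=2$, and the column $\kappa=\Phi^{-1}\eta$ satisfies $\kappa'=0$. Adjoin $\kappa_1,\dots,\kappa_m$ to $K_{i-1}(\Phi)$ one at a time. Each step gives a differential field and lowers $\nu$ by at most one. The last field contains $K_i$, so it has $\nu=0$. One of these fields therefore satisfies (\ref{nu}).

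In the remaining steps, $K$ is any differential field and $Q$ is any solution of Eq.~(\ref{ode}), in an extension of $K$, for which (\ref{nu}) holds.

\item \emph{The branches.}
If $Q$ were algebraic over $K$, then $Q'$ would be too. So $Q$ is transcendental over $K$, and $Q'$ is algebraic over $K(Q)$. Let $\Psi(u,y)\in K(u)[y]$ be its monic minimal polynomial, of degree $d$ in $y$. Let $\bar K$ be the algebraic closure of $K$, and let $\partial$ be its derivation.

The Puiseux series in decreasing powers of $u$ over $\bar K$ form an algebraically closed field \cite[Ch.~IV]{walker}. Thus $\Psi$ has roots $y_1,\dots,y_d$ in this field, which we call branches. The degree of a series is its largest exponent, and $O(u^k)$ stands for a series of degree at most $k$. We let $\partial$ act on the coefficients of a series. It commutes with $d/du$ and does not raise the degree.

Embed $K(Q,Q')$ in the field of series by $Q\mapsto u$, $Q'\mapsto y_j$. On $K(Q)$ the derivation becomes $\partial+y_j\,d/du$. The same holds on $K(Q,Q')$, because a derivation extends uniquely to an algebraic extension. Hence every branch satisfies
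\begin{equation}\label{abel}
\partial y+yy_u+cy+f(u)=0 .
\end{equation}

\item \emph{Symmetric functions of the branches are polynomials.}
Take $u_*\in\bar K$ and expand a root of $\Psi$ in increasing powers of $z=u-u_*$. As in Step 2,
\[
\partial y+(y-\partial u_*)y_z+cy+f(u_*+z)=0 .
\]
If $y=gz^{-k}+\dots$ with $g\neq0$ and $k>0$, then $yy_z$ contains the term $-kg^2z^{-2k-1}$, which nothing cancels. So no root has a pole at a finite point, and $\Psi\in K[u,y]$. In particular,
\[
T=y_1+\dots+y_d
\]
is a polynomial in $u$. We also obtain, for every $W\in\bar K[u,y]$,
\begin{equation}\label{liou}
W(u,y_j)=O(1)\ \text{ for all } j\quad\Longrightarrow\quad W(u,y_j)\in\bar K\ \text{ for all } j .
\end{equation}
Indeed, the elementary symmetric functions of the $W(u,y_j)$ are then polynomials in $u$ of degree at most zero.

\item \emph{Balance at infinity.}
Let $gu^k$ be the leading term of a branch. If $k\le1$, all terms of Eq.~(\ref{abel}) except $f$ have degree at most one, which is impossible. So $k>1$, and the term $yy_u$, of degree $2k-1>k$, must cancel the leading term of $f$. This gives $k=M$ and $g=\pm\rho$. Let $N_+$ and $N_-$ be the numbers of branches with leading terms $\rho u^M$ and $-\rho u^M$.

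\item \emph{Branches of the same sign almost coincide.}
The difference $\delta=y_i-y_j$ of two branches of the same sign satisfies
\[
\partial\delta+c\delta+(Y\delta)_u=0,\qquad Y=\tfrac12(y_i+y_j)=\pm\rho u^M+\dots
\]
Applying $\partial$ to Eq.~(\ref{abel}), we see that $\delta=\partial y_j$ satisfies the same equation with $Y=y_j$. Suppose that $\delta\ne0$ has degree $k\ne-M$. Then $(Y\delta)_u$ has degree $k+M-1>k$ and cannot be cancelled. Therefore
\begin{equation}\label{close}
y_i-y_j=O(u^{-M}),\qquad \partial y_j=O(u^{-M}).
\end{equation}

\item \emph{Averaging.}
Suppose that $N_+,N_-\ge1$. Let $p$ and $q$ be the arithmetic means of the branches of sign $+$ and of sign $-$. By (\ref{close}), each branch differs from the mean of its family by $O(u^{-M})$. The mean of the squares of a family thus differs from the square of its mean by $O(u^{-2M})$. Averaging Eq.~(\ref{abel}) over each family, we get
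\begin{equation}\label{mean}
pp_u+cp+f=O(u^{-M}),\qquad qq_u+cq+f=O(u^{-M}).
\end{equation}
In addition we have the exact relation
\begin{equation}\label{trace}
N_+p+N_-q=T\in K[u].
\end{equation}
\end{enumerate}

\section{Application of the method to the hyperbolic reaction-diffusion equation}

\subsection{All exact traveling waves}

We begin with the two known families. The first is
\begin{equation}\label{A}
f=-P\,(P_u+c),\qquad P\in\C[u],\quad \deg P=M .
\tag{A}
\end{equation}
It requires odd $n$. Every solution of $Q'=P(Q)$ then solves Eq.~(\ref{ode}); this is the usual factorization, see e.g.\ \cite{rosu}. The second family is
\begin{equation}\label{B}
f=M\beta^2s+as^n,\qquad s=u-u_0,\quad u_0\in\C .
\tag{B}
\end{equation}
This is a classical integrable case \cite{pz,demDuf}. Put
\[
H(u,y)=(y+\beta s)^2-\rho^2s^{n+1}.
\]
Along a solution, with $s=Q-u_0$ and $z=Q'+\beta s$, we have $s'=z-\beta s$ and $z'=-M\beta z-as^n$. It follows that
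\begin{equation}\label{int}
H(Q,Q')=E\exp(-2M\beta\xi),\qquad E=\text{const}.
\end{equation}
Equivalently,
\begin{equation}\label{gen}
Q=u_0+e^{-\beta\xi}\,V\!\left(e^{-(M-1)\beta\xi}\right),\qquad
(M-1)^2\beta^2\left(\frac{dV}{d\zeta}\right)^2=\rho^2V^{n+1}+E ,
\end{equation}
where $\zeta$ is the argument of $V$. For odd $n$ the polynomial (\ref{B}) is also of the form (\ref{A}), with $P=\pm\rho s^M-\beta s$, and $H$ is the product of the two factors $y-P$.

\begin{proposition}
Let $K$ be a differential field, and let $Q$ be a solution of Eq.~(\ref{ode}) with $\nu(K)=1$. Then either $f$ has the form (\ref{A}) and $Q'=P(Q)$, or $f$ has the form (\ref{B}) and $H(Q,Q')$ is algebraic over $K$.
\end{proposition}

\begin{proof}
\emph{Branches of one sign.} Suppose that $N_+N_-=0$, and put $P=T/d$. By (\ref{close}), $y_j-P=O(u^{-M})$ for all $j$. Then (\ref{liou}) gives $y_j=P$, so $Q'=P(Q)$. The polynomial $\partial P$ is $O(u^{-M})$ and hence vanishes. Now Eq.~(\ref{abel}) reads $f=-P(P_u+c)$. Since $P$ divides $f$ and has leading coefficient $\pm\rho$, it belongs to $\C[u]$.

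\emph{Branches of both signs.} From now on $N_+,N_-\ge1$. Put $\sigma=p+q$ and $\Delta=p-q=2\rho u^M+\dots$. Subtraction of Eqs.~(\ref{mean}) gives
\begin{equation}\label{diff}
(\sigma\Delta)_u+2c\Delta=O(u^{-M}).
\end{equation}
Since $c\ne0$, the leading term of $\sigma\Delta$ is $-4\beta\rho u^{M+1}$. So the leading term of $\sigma$ is $-2\beta u$. Write the polynomial part of $\sigma$ as
\[
\ell=-2\beta s,\qquad s=u-u_0,\quad u_0\in\bar K ,
\]
and let $s^M=u^M(1-u_0/u)^M$ be expanded by the binomial series. Consider the operator
\[
\Lop g=(\ell g)_u+2cg .
\]
Using $c=(M+1)\beta$ we find
\begin{equation}\label{L}
\Lop s^M=0,\qquad \Lop u^k=2\beta(M-k)u^k+O(u^{k-1}).
\end{equation}
Hence $\Lop$ preserves the degree of every series of degree less than $M$. We claim that
\begin{equation}\label{claim}
\sigma=-2\beta s+O(u^{-M}),\qquad \Delta=2\rho s^M+O(u^{-M}).
\end{equation}

\emph{Proof of (\ref{claim}) for $N_+=N_-$.} By (\ref{trace}), $\sigma$ is a polynomial, so $\sigma=\ell$. Eq.~(\ref{diff}) becomes $\Lop(\Delta-2\rho s^M)=O(u^{-M})$. The series $\Delta-2\rho s^M$ has degree less than $M$, and (\ref{claim}) follows.

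\emph{Proof of (\ref{claim}) for $N_+\ne N_-$.} The polynomial $T$ has leading term $(N_+-N_-)\rho u^M$, so $M$ is an integer. All branches are series in $u^{-1/m}$ for some $m$. Multiplication of $u^{-1/m}$ by an $m$-th root of unity permutes the branches and preserves their leading terms. It therefore fixes $p$ and $q$, and these series contain only integer powers of $u$. By (\ref{trace}) we can write
\[
p=R+N_-w,\qquad q=S-N_+w,\qquad w=O(u^{-1}),
\]
with polynomials $R$ and $S$ such that $R+S=\ell$. Eqs.~(\ref{mean}) become
\begin{align*}
(RR_u+cR+f)+N_-\left[(Rw)_u+cw+N_-ww_u\right]&=O(u^{-M}),\\
(SS_u+cS+f)-N_+\left[(Sw)_u+cw-N_+ww_u\right]&=O(u^{-M}).
\end{align*}
Divide the first equation by $N_-$, divide the second by $-N_+$, and add. We obtain
\[
\Lop w+(N_--N_+)ww_u=\text{polynomial}+O(u^{-M}).
\]
The left side is $O(u^{-1})$, so the polynomial is zero. If $w\ne0$ has degree $k\le-1$, then $\Lop w$ has degree $k$, while $ww_u$ has degree $2k-1<k$. Hence $k\le-M$.

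Thus $\sigma=\ell+O(u^{-M})$ and $\Delta=R-S+O(u^{-M})$, so that $\sigma\Delta=\ell(R-S)+O(1)$. Eq.~(\ref{diff}) now gives $\Lop(R-S-2\rho s^M)=O(u^{-1})$. The argument of $\Lop$ is a polynomial of degree less than $M$, so it vanishes. This proves (\ref{claim}).

\emph{The form of $f$.} By (\ref{claim}) and (\ref{close}), the means $p$, $q$ and all branches have the form
\begin{equation}\label{branch}
\pm\rho s^M-\beta s+O(u^{-M}).
\end{equation}
We insert this expression for $p$ in (\ref{mean}) and find
\[
f=-(\rho s^M-\beta s)(M\rho s^{M-1}+M\beta)+O(u^{-1})=as^n+M\beta^2s+O(u^{-1}).
\]
Since $f$ and $as^n+M\beta^2s$ are polynomials, they are equal. In particular $f(u_0)=0$, so $u_0\in\C$ and (\ref{B}) holds. Finally, (\ref{branch}) gives $H(u,y_j)=O(1)$ for every $j$. By (\ref{liou}), $H(u,y_j)\in\bar K$, which means that $H(Q,Q')$ is algebraic over $K$.
\end{proof}

\begin{theorem}\label{main}
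Let $c\ne0$, and let $f$ be a complex polynomial of degree $n\ge2$. A non-constant solution $Q$ of Eq.~(\ref{ode}) is exact if and only if one of the following holds:
\begin{enumerate}
\item $f$ has the form (\ref{A}) and $Q'=P(Q)$;
\item $f$ has the form (\ref{B}). In this case all solutions are exact and are given by (\ref{gen}).
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity follows from Step 1 and the Proposition. For sufficiency, take $K_1=\C(Q)$ in the first case. In the second case take $K_1=\C(e^{-2M\beta\xi})$ and $K_2=K_1(Q,Q')$. By (\ref{int}), both steps are of kind (i).
\end{proof}

\begin{corollary}
Every irreducible invariant algebraic curve of the system $u'=y$, $y'=-cy-f(u)$ has degree at most two in $y$. For odd $n$ these curves are exactly the graphs $y=P(u)$ with $P$ as in (\ref{A}). For even $n$ such a curve exists only in the case (\ref{B}), and it is $H=0$.
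\end{corollary}

\begin{proof}
The system has finitely many equilibria, so the curve contains a non-constant solution. For this solution $\nu(\C)=1$. By the Proposition, either $Q'=P(Q)$ or $H(Q,Q')$ is constant. In the second case (\ref{int}) shows that the constant is zero. For even $n$ the polynomial $H$ is irreducible, and for odd $n$ it splits into two factors $y-P$.
\end{proof}

\subsection{Bounded waves and their speeds}

We return to Eq.~(\ref{pde}) with real coefficients and real $v$, $\mu v\ne0$. By a bounded wave we mean a real, non-constant solution of Eq.~(\ref{ode}) that is defined and bounded for all real $\xi$.

\begin{theorem}\label{real}
\begin{enumerate}
\item[(a)] Let $n$ be even. A non-constant exact wave with velocity $v$ exists if and only if, for some real $Q_0$ and $\gamma\ne0$,
\begin{equation}\label{even}
\begin{gathered}
\F(u)=\gamma(u-Q_0)+\alpha_n(u-Q_0)^n,\\
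\left[2(n+1)+(n+3)^2\gamma\tau\right]v^2=(n+3)^2\gamma D .
\end{gathered}
\end{equation}
The bounded waves with this velocity are exactly the kinks
\begin{equation}\label{kink}
Q=Q_0+Q_*\left[1+\exp\left(\frac{(n-1)(n+3)\gamma}{2(n+1)v}(\xi+\xi_0)\right)\right]^{-2/(n-1)},
\end{equation}
where $Q_*$ is the real root of $Q_*^{\,n-1}=-\gamma/\alpha_n$ and $\xi_0$ is a real constant.

\item[(b)] Let $n$ be odd. A non-constant exact wave with velocity $v$ exists if and only if, for some monic $G\in\C[u]$ of degree $M$ and some $b\in\C\setminus\{0\}$,
\begin{equation}\label{odd}
\F=\frac{\alpha_n}{M}\,G\,(G_u+b),\qquad (M-\alpha_nb^2\tau)\,v^2=-\alpha_nb^2D .
\end{equation}
The bounded exact waves come from the real pairs $(G,b)$. They are the solutions of
\begin{equation}\label{first}
Q'=-\frac{\alpha_nb}{Mv}\,G(Q)
\end{equation}
that connect two neighboring real zeros of $G$.

\item[(c)] For a given equation (\ref{pde}), the number of values of $v^2$ with $\mu v\ne0$ that admit a non-constant exact wave is at most two for $n=2$, three for $n=3$, one for even $n\ge4$, and two for odd $n\ge5$.
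\end{enumerate}
\end{theorem}

\begin{proof}
We first show that in the case (\ref{B}) a bounded wave satisfies $H=0$. The function $Q'+cQ$ has the bounded derivative $-f(Q)$. By the mean value theorem, every unit interval contains a point where $|Q'|\le2\sup|Q|$. Hence $Q'+cQ$ is bounded, and so are $Q'$ and $H(Q,Q')$. Since $\beta$ is real and non-zero, (\ref{int}) forces $E=0$.

(a) By Theorem~\ref{main} only (\ref{B}) can occur. With $Q_0=u_0$ it states that $\F$ has the form in (\ref{even}) with $\gamma=\mu M\beta^2$. The number $u_0$ is real, because the linear polynomial $d^{n-1}f/du^{n-1}$ takes a real value at $u_0$. The relation $\gamma=\mu M\beta^2$ is equivalent to $(M+1)^2\gamma\mu=Mv^2$, which is the second equation in (\ref{even}). It also gives $\beta=(n+3)\gamma/[(n+1)v]$.

For a bounded wave put $Q=Q_0+Q_*\psi$. The equation $H=0$ becomes
\[
(\psi'+\beta\psi)^2=\beta^2\psi^{n+1}.
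\]
As $n+1$ is odd, $\psi\ge0$. At a zero of $\psi$ we would have $\psi'=0$, and $Q$ would be constant. So $\psi>0$, and $\psi'+\beta\psi=\pm\beta\psi^M$ with a fixed sign. This Bernoulli equation gives $\psi^{1-M}=\pm1+C_0e^{(M-1)\beta\xi}$. The right side is non-constant and positive on the whole line exactly when the sign is $+$ and $C_0>0$. This is (\ref{kink}).

(b) For odd $n$, (\ref{B}) is a special case of (\ref{A}). Write $P=(c/b)G$ with $G$ monic. Then (\ref{A}) is equivalent to the first equation in (\ref{odd}) together with $Mv^2=-\alpha_nb^2\mu$, which is the second. The equation $Q'=P(Q)$ becomes (\ref{first}).

Every bounded exact wave satisfies such an equation. In the case (\ref{B}) this holds because $H(Q,Q')=0$ and $Q$ is analytic, so one of the two factors of $H$ vanishes identically. Since $Q$ is real and non-constant, $P$ is real on an interval and thus has real coefficients. The bounded non-constant solutions of a real equation $Q'=P(Q)$ are those that connect neighboring zeros of $P$.

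(c) For even $n$, the number $Q_0$ determines $\gamma=\F_u(Q_0)$ and hence $v^2$. It is a zero of $\F$, and for $n\ge4$ it is the mean of all zeros of $\F$. For odd $n$, the divisor $G$ of $\F$ determines $b$ and hence $v^2$. A cubic has at most three monic quadratic divisors.

Let $M\ge3$, and let $(G,b)$ and $(\tilde G,\tilde b)$ be two different pairs for the same $\F$. The polynomials $\Lambda=G-\tilde G\ne0$ and $\Sigma=G+\tilde G$ satisfy
\[
(\Lambda\Sigma)_u+(b-\tilde b)\Sigma+(b+\tilde b)\Lambda=0 .
\]
The first term has higher degree than the third, so it must have the degree of the second. Thus $\Lambda=\lambda s$ with $s=u-u_1$ for some $u_1$, and $b-\tilde b=-(M+1)\lambda$. The equation reduces to $s\Sigma_u-M\Sigma=-(b+\tilde b)s$, so $\Sigma$ contains only the powers $s^M$ and $s$. Consequently $G=s^M+gs$ for some $g$, and
\[
\F=\alpha_ns\left(s^{M-1}+g\right)\left(s^{M-1}+\frac{g+b}{M}\right).
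\]
Since $M\ge3$, the number $u_1$ is the mean of the zeros of $\F$ and does not depend on the pairs. The factorization then leaves at most two values for $g$.
\end{proof}

\subsection{Nonlinearity of fourth order}

Let $n=4$ and $\alpha_0=0$, as in \cite{jv}. In (\ref{even}) we have $Q_0=-\alpha_3/(4\alpha_4)$, and the condition $\F(0)=0$ reads $Q_0(\alpha_4Q_0^3-\gamma)=0$. So non-constant exact waves with $\mu v\neq0$ exist in exactly two cases. In each case the speed is real when the stated value of $v^2$ is positive.

In the first case $\alpha_2=\alpha_3=0$ and $\alpha_1\ne0$. The speed and the bounded waves are
\begin{equation}\label{q1}
\begin{gathered}
v^2=\frac{49\alpha_1D}{10+49\alpha_1\tau},\\
Q=\left(-\frac{\alpha_1}{\alpha_4}\right)^{1/3}\left[1+\exp\left(\frac{21\alpha_1}{10v}(\xi+\xi_0)\right)\right]^{-2/3}.
\end{gathered}
\end{equation}
For $\tau=0$ this is the kink of \cite{kal}.

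In the second case $\alpha_3\ne0$, and
\begin{equation}\label{q2}
\begin{gathered}
\alpha_1=\frac{3\alpha_3^3}{64\alpha_4^2},\qquad
\alpha_2=\frac{3\alpha_3^2}{8\alpha_4},\qquad
v^2=\frac{49\alpha_3^3D}{49\alpha_3^3\tau-640\alpha_4^2},\\
Q=-\frac{\alpha_3}{4\alpha_4}\left\{1-\left[1+\exp\left(-\frac{21\alpha_3^3}{640\alpha_4^2v}(\xi+\xi_0)\right)\right]^{-2/3}\right\}.
\end{gathered}
\end{equation}
These are the constraints and the speed found in \cite{jv}, where the number $540$ in the formula for $v$ should read $640$. In both cases the remaining non-constant solutions with the same velocity are given by (\ref{gen}), and none of them is a bounded wave. For all other coefficients or speeds with $\mu v\ne0$, no choice of simplest equations of the admitted kinds leads to a non-constant traveling wave.

\section{Concluding remarks}

We have determined all exact traveling waves of Eq.~(\ref{pde}) for every degree of the nonlinearity. We add the following remarks.
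\begin{itemize}
\item For bounded waves a single simplest equation always suffices. It is the Bernoulli equation for even $n$, and Eq.~(\ref{first}) for odd $n$. Whether a given equation has an exact wave is decided by a finite test: one checks (\ref{even}), or checks (\ref{odd}) for the monic divisors of $\F$ of degree $M$.

\item The test often proves that no exact wave exists. An example is $\F=Q^m(1-Q)$ with $m\ge3$ and any $v$ with $\mu v\ne0$. For odd $m$, the polynomial in (\ref{even}) has only simple zeros. For even $m$, a divisor $G$ of degree $M$ has a multiple zero at the origin. Then $G_u+b$ does not vanish there, and $u^m$ would have to divide $G$, although $m>M$.

\item The parameter $\tau$ changes the speed and the width of an exact kink but not its amplitude, because the kink connects two zeros of $\F$. For $\alpha_3<0$ the kink (\ref{q2}) persists at $\tau=0$. On these two points our conclusions differ from the closing remarks of \cite{jv}.

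\item In the language of \cite{fjmn}, the Proposition shows that Eq.~(\ref{ode}) is strongly minimal exactly when $f$ has neither of the forms (\ref{A}) and (\ref{B}).

\item The classification concerns traveling waves that are exact in the sense of Sect.~2. It says nothing about other kinds of solutions of Eq.~(\ref{pde}), about parametric representations of waves, or about nonlinear simplest equations of higher order, such as the Painlev\'e equations.
\end{itemize}

\end{document}
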